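\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\zb}{\overline{z}}
\newcommand{\yb}{\overline{y}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[2]{{}_3F_2\left(\genfrac{}{}{0pt}{}{#1}{#2};1\right)}

\title{The Dihedral Intertwining Operator by a Three-Term Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunkl expressed the action on monomials of the two-parameter intertwining
operator of a dihedral group in terms of Jacobi polynomials. This paper proves
his formulae by one induction on the degree, using Euler's identity and a
three-term recurrence. No integration, theory of harmonic polynomials or
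hypergeometric summation is needed. In the last section the same method removes
the apparent poles at which the sum of the parameters is a negative integer.
\end{abstract}

\section{Introduction}

Fix $s\in\mathbb{N}=\{1,2,\ldots\}$ and put $\omega=e^{\mathrm{i}\pi/s}$. In the
coordinates $z=x_1+\mathrm{i}x_2$, $\zb=x_1-\mathrm{i}x_2$ the reflections of the
dihedral group $I_2(2s)$ act on polynomials by
\[
\sigma_mf(z,\zb)=f(\zb\omega^m,z\omega^{-m}),\qquad 0\le m<2s.
\]
We treat $z,\zb$ as independent variables, so that $\sigma:=\sigma_0$ just
interchanges them. The symbols $f(z^s)$ and $f(\zb^s)$ stand for $f(z^s,\zb^s)$
and $f(\zb^s,z^s)$, and $c(f;a,b)$ is the coefficient of $z^a\zb^b$ in $f$ (zero
if $a$ or $b$ is negative). Take two parameters $\kappa_0,\kappa_1$, let
$\kappa_m$ depend only on the parity of $m$, and put
$\kappa=\kappa_0+\kappa_1$, $\gamma=s\kappa$. The Dunkl operators
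\[
Tf=\partial_zf+\sum_{m=0}^{2s-1}\kappa_m\frac{f-\sigma_mf}{z-\zb\omega^m},
\qquad
\Tb f=\partial_{\zb}f-\sum_{m=0}^{2s-1}\kappa_m\omega^m\frac{f-\sigma_mf}{z-\zb\omega^m}
\]
commute \cite{D1}. The intertwining operator \cite{D3} is the linear map $V$ which
preserves each space of homogeneous polynomials and satisfies $TV=V\partial_z$,
$\Tb V=V\partial_{\zb}$ and $V1=1$. Dunkl \cite[Section~4]{D07} found
$V(z^a\zb^b)$ for all $a,b$, under the condition
\begin{equation}\label{reg}
\tfrac12-\kappa_0,\quad \tfrac12-\kappa_1,\quad -\gamma\ \notin\ \mathbb{N}.
\end{equation}
Our purpose is to give a short proof of his formulae, which are
Theorems~\ref{T1} and~\ref{T2} below.

The original proof draws on the bases of harmonic polynomials from \cite{D1,D2},
their orthogonality on the circle, the norms of the Jacobi polynomials, and a
general formula \cite{D4} for the Poisson kernel in terms of $V$, which is then
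inverted by the Chu--Vandermonde sum. The Poisson kernel also underlies the
Laplace transform and integral formulae of Constales, De~Bie and Lian
\cite{CDL,DL}. For equal parameters, Xu \cite{X} verified an integral formula on
a special class of functions. The proof given here takes from the literature only
the relation $T\Tb=\Tb T$ and the finite sum defining a Jacobi polynomial.

The method is as follows. With two more variables $y,\yb$, which $V$ treats as
constants, let
\begin{equation}\label{Kdef}
K_n:=\frac1{n!}V(zy+\zb\,\yb)^n=\sum_{a+b=n}\frac{y^a\yb^b}{a!\,b!}V(z^a\zb^b).
\end{equation}
(This is $2^nK_n(z,w)$ in the notation of \cite{D07}, with $y=\overline{w}$.) Then
$TK_n=yK_{n-1}$ and $\Tb K_n=\yb K_{n-1}$. In $zT+\zb\Tb$ the denominators
cancel, leaving Euler's identity
\[
zT+\zb\Tb=z\partial_z+\zb\partial_{\zb}+\gamma-S,\qquad
S:=\sum_{m=0}^{2s-1}\kappa_m\sigma_m .
\]
Consequently
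\begin{equation}\label{euler}
(n+\gamma-S)K_n=(zy+\zb\,\yb)K_{n-1}\quad(n\ge1),\qquad K_0=1.
\end{equation}
This recursion is well known, and Maslouhi and Youssfi \cite{MY} construct $V$
from it. For dihedral groups, Deleaval, Demni and Youssfi \cite{DDY} iterated it
to write $K_n$ as an $n$-fold sum over the group, and Maslouhi \cite{M} converted
it, for equal parameters, into a differential system for a generating function.
We observe that Dunkl's series for $K_n$ can be substituted directly into
\eqref{euler}, because its terms satisfy a three-term recurrence. When
$\kappa_0=\kappa_1=0$ the argument becomes the proof of the binomial theorem by
Pascal's rule.

Sections~2 and~4 contain the whole proof. Section~3 evaluates the coefficients
which occur in the result, and Section~5 treats $-\kappa\in\mathbb{N}$. Unless
values are specified, $\kappa_0,\kappa_1$ are indeterminates and the field of
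scalars is $\mathbb{F}=\mathbb{C}(\kappa_0,\kappa_1)$.

\section{A recurrence for the Poisson kernel}

Put $\xi=\frac12(z+\zb)$ and $\eta=\frac12(z-\zb)$. For
$z=|z|e^{\mathrm{i}\theta}$, the standard sum \cite[(4.3.2)]{Sz} for the Jacobi
polynomial reads
\begin{equation}\label{jac}
J_n^{\alpha,\beta}:=|z|^{2n}P_n^{(\alpha,\beta)}(\cos2\theta)
=\sum_{p+q=n}\frac{(\alpha+1)_n(\beta+1)_n}{p!\,(\beta+1)_p\;q!\,(\alpha+1)_q}\,
\xi^{2p}\eta^{2q},
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$ and $J_{-1}^{\alpha,\beta}=0$. Dunkl's formulae
are stated in terms of the polynomials
\begin{equation}\label{fdef}
\begin{aligned}
f_{2n}&:=J_n^{\kappa_0-\frac12,\kappa_1-\frac12}
+\xi\eta\,J_{n-1}^{\kappa_0+\frac12,\kappa_1+\frac12},\\
f_{2n+1}&:=\left(n+\kappa_0+\tfrac12\right)\xi\,J_n^{\kappa_0-\frac12,\kappa_1+\frac12}
+\left(n+\kappa_1+\tfrac12\right)\eta\,J_n^{\kappa_0+\frac12,\kappa_1-\frac12},
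\end{aligned}
\end{equation}
their parts $f_n^i:=\frac12\bigl(f_n+(-1)^i\sigma f_n\bigr)$, $i=0,1$, and
constants $\lambda_n$, $\lambda_n^i$, $\nu_n$. With
\[
\delta_n:=\kappa_0+(-1)^n\kappa_1,\qquad
\mu_n:=\left(\kappa_0+\tfrac12\right)_{\lceil n/2\rceil}
\left(\kappa_1+\tfrac12\right)_{\lceil n/2\rceil},\qquad
A_n:=\frac{(n+\kappa)\mu_{n-1}}{2\mu_n},
\]
these constants are
\begin{equation}\label{const}
\lambda_n:=\frac{\lfloor n/2\rfloor!\,(\kappa+1)_{\lfloor n/2\rfloor}}{\mu_n},\qquad
\lambda_n^i:=\frac{2(n+\kappa)\lambda_n}{n+\kappa+(-1)^i\delta_n},\qquad
\nu_n^{-1}:=A_n\lambda_{n-1}.
\end{equation}
Here $\lambda_0=\lambda_0^0=1$, while $A_n$, $\lambda_n^1$, $\nu_n$ are used only
for $n\ge1$. The values \eqref{const} are those obtained in \cite{D07} from inner
products; for us they are definitions. Note that
\begin{equation}\label{pm}
(n+\kappa+\delta_n,\ n+\kappa-\delta_n)=
\begin{cases}(n+2\kappa,\ n),&n\text{ even},\\
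(n+2\kappa_0,\ n+2\kappa_1),&n\text{ odd}.\end{cases}
\end{equation}
For even $n>0$ the factor $n+2\kappa$ divides $(\kappa+1)_{n/2}$. So the
quantities \eqref{const} have poles only where $\frac12-\kappa_0$ or
$\frac12-\kappa_1$ lies in $\mathbb{N}$. Finally, let
\[
\eps_N:=\frac{\delta_n}{n+\kappa}\quad\text{if }N=ns,\qquad
\eps_N:=0\quad\text{if }s\nmid N.
\]
In particular $\eps_0=1$.

The lemma below is a homogeneous form of Szeg\H{o}'s recurrence for the Jacobi
polynomials on the unit circle (see \cite[Chapter~XI]{Sz} and \cite{VZ}). It
becomes evident once $f_n$ is written as a homogeneous component of the product
of two rank-one Dunkl kernels.

\begin{lemma}\label{szego}
For $n\ge1$ and $\eps=\eps_{ns}$,
\[
zf_{n-1}=A_n(1-\eps\sigma)f_n,\qquad \lambda_n=A_n^2(1-\eps^2)\lambda_{n-1}.
\]
\end{lemma}

\begin{proof}
Let $[p]_i=p+\kappa_i\bigl(1-(-1)^p\bigr)$, so that
$[p]_i!:=[1]_i\cdots[p]_i=2^p\lfloor p/2\rfloor!\,(\kappa_i+\frac12)_{\lceil p/2\rceil}$.
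Inserting \eqref{jac} in \eqref{fdef} gives
\begin{equation}\label{F}
f_n=2^n\mu_nF_n,\qquad F_n:=\sum_{p+q=n}\frac{\xi^p\eta^q}{[p]_1!\,[q]_0!};
\end{equation}
the four terms of \eqref{fdef} account for the four parities of $(p,q)$. Since
$z=\xi+\eta$ and $[0]_i=0$,
\[
zF_{n-1}=\sum_{p+q=n}\bigl([p]_1+[q]_0\bigr)\frac{\xi^p\eta^q}{[p]_1!\,[q]_0!}
=(n+\kappa-\delta_n\sigma)F_n,
\]
because $[p]_1+[q]_0=n+\kappa-(-1)^q\delta_n$ and
$\sigma(\xi^p\eta^q)=(-1)^q\xi^p\eta^q$. This is the first relation. By
\eqref{pm}, $A_n^2(1-\eps^2)$ equals $\frac n2(\frac n2+\kappa)$ for even $n$ and
$\mu_{n-1}/\mu_n$ for odd $n$, which gives the second.
\end{proof}

Let $\tau$ interchange $y$ and $\yb$. Write $Q^*=\sigma\tau Q$ and
$\rho=z\zb y\yb$; multiplication by $\rho$ commutes with $\sigma$ and $\tau$. For
$N=ns+t$ with $n\ge0$ and $0\le t<s$ define
\begin{equation}\label{BP}
B_N:=\lambda_n(zy)^tf_n(z^s)f_n(y^s),\qquad P_N:=B_N^*+zyB_{N-1},
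\end{equation}
and put $B_N=P_N=0$ for $N<0$. Thus $P_0=B_0=1$. The definition is modeled on the
relation between the Cauchy and Poisson kernels in \cite{D2}, but no reproducing
property will be used. For $N\ge1$ we have
\begin{equation}\label{step}
zyB_{N-1}=U(\eps_N)B_N,\qquad
U(\eps):=\frac{(1-\eps\sigma)(1-\eps\tau)}{1-\eps^2}.
\end{equation}
Indeed, if $s\nmid N$ this says $zyB_{N-1}=B_N$. If $N=ns$ then
$zyB_{N-1}=\lambda_{n-1}\,z^sf_{n-1}(z^s)\,y^sf_{n-1}(y^s)$, and
Lemma~\ref{szego} applies to each factor.

\begin{proposition}\label{three}
For $N\ge0$,
\begin{equation}\label{rec}
(zy+\zb\,\yb)P_N=(1-\eps_{N+1}\sigma)P_{N+1}+\rho\,(1+\eps_{N-1}\sigma)P_{N-1}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\sigma$ and $\tau$ are commuting involutions,
$(1-\eps^2)\bigl(\sigma\tau+U(\eps)\bigr)=(1-\eps\sigma)(1+\sigma\tau)$. Hence
\eqref{BP} and \eqref{step} give
\begin{equation}\label{Psym}
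P_N=\frac{1-\eps_N\sigma}{1-\eps_N^2}\,(B_N+B_N^*),\qquad N\ge1.
\end{equation}
It follows that $P_N^*=P_N$ and
\[
(1+\eps_N\sigma)P_N=B_N+B_N^*,\qquad
(1-\eps_N\sigma)P_N=zyB_{N-1}+\zb\,\yb B_{N-1}^*;
\]
the second equation is obtained by subtracting the first from $2P_N=P_N+P_N^*$.
These three statements are trivially true for $N\le0$. By \eqref{BP}, the left
side of \eqref{rec} is therefore
\[
zyP_N^*+\zb\,\yb P_N=(zyB_N+\zb\,\yb B_N^*)+\rho\,(B_{N-1}+B_{N-1}^*),
\]
and this is the right side.
\end{proof}

Formula \eqref{Psym} also contains the three expressions for the Poisson kernel
which appear in \cite{D07}.

\begin{corollary}\label{forms}
If $s\nmid N$ then $P_N=B_N+B_N^*$. For $n\ge1$,
\begin{align}
P_{ns}&=\nu_n^{-1}\bigl(f_n(z^s)\,y^sf_{n-1}(y^s)
+f_n(\zb^s)\,\yb^sf_{n-1}(\yb^s)\bigr)\label{bi}\\
&=\lambda_n^0f_n^0(z^s)f_n^0(y^s)+\lambda_n^1f_n^1(z^s)f_n^1(y^s).\label{or}
\end{align}
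With its second term omitted, \eqref{or} holds for $n=0$ too.
\end{corollary}

\begin{proof}
The first claim is \eqref{Psym} with $\eps_N=0$. Let $\eps=\eps_{ns}$. We have
$(1-\eps\sigma)(1+\sigma\tau)=(1+\sigma\tau)(1-\eps\tau)$, and by
Lemma~\ref{szego}
\[
\frac{1-\eps\tau}{1-\eps^2}B_{ns}=A_n\lambda_{n-1}f_n(z^s)\,y^sf_{n-1}(y^s).
\]
This proves \eqref{bi}. Also
$B_{ns}+B_{ns}^*=2\lambda_n\sum_{i=0}^1f_n^i(z^s)f_n^i(y^s)$, and the operator in
\eqref{Psym} divides the $i$th summand by $1+(-1)^i\eps$. This proves \eqref{or}.
\end{proof}

\section{Formulae for the coefficients}

The results of the next section involve $c(f_n;a,b)$ and
$c(f_n^i;a,b)=\frac12\bigl(c(f_n;a,b)+(-1)^ic(f_n;b,a)\bigr)$. Their proofs do not
depend on the values of these numbers, which we derive to make the formulae fully
explicit. The expansion of $f_{2n}^0$ is carried out as in
\cite[Section~3]{D07}. The remaining coefficients, found there by three more
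expansions and two contiguity relations, follow from it by differentiation. For
$0\le j\le n$ let
\[
e_{n,\pm j}:=\frac{(n+\kappa)_j\,(\kappa_0+\frac12+j)_{n-j}}{4^j\,j!\,(n-j)!}\;
\hyp{j-n,\ j+\frac12,\ n+\kappa+j}{\kappa_0+\frac12+j,\ 2j+1}.
\]

\begin{proposition}\label{coef}
For $n\ge1$ and $|j|\le n$ we have $c(f_{2n}^0;n+j,n-j)=e_{n,j}$ and
\[
c(f_{2n-1};n+j-1,n-j)=(n+j)e_{n,j},\qquad
c(f_{2n};n+j,n-j)=\frac{n+\kappa+j}{n+\kappa}\,e_{n,j}.
\]
\end{proposition}

\begin{proof}
The ${}_2F_1$-series for the Jacobi polynomial \cite[(4.21.2)]{Sz} is
\[
f_{2n}^0=\sum_{l=0}^n\frac{(n+\kappa)_l\,(\kappa_0+\frac12+l)_{n-l}}{l!\,(n-l)!}\,
\eta^{2l}(z\zb)^{n-l}.
\]
For $0\le j\le l$ the binomial theorem gives
\[
c(\eta^{2l};l\pm j,l\mp j)=\frac{(-1)^{l-j}\,l!\,(\frac12)_l}{(l-j)!\,(l+j)!},
\]
and the sum over $l=j,\ldots,n$ is $e_{n,j}$, term by term. Next, $f_{2n}^0$
consists of the terms of \eqref{F} with $p,q$ even, for which $[p]_1=p$ and
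$[q]_0=q$. As $\partial_z=\frac12(\partial_\xi+\partial_\eta)$ and
$\mu_{2n}=\mu_{2n-1}$, we get $\partial_zf_{2n}^0=f_{2n-1}$, which is the second
formula. Finally, Lemma~\ref{szego} says
$zf_{2n-1}=nf_{2n}^0+(n+\kappa)f_{2n}^1$. Thus
$c(f_{2n}^1;n+j,n-j)=je_{n,j}/(n+\kappa)$, and the third formula follows.
\end{proof}

To compare with the notation of \cite{D07}, apply Sheppard's transformation
\cite[Corollary~3.3.4]{AAR},
\[
\hyp{-m,\,a,\,b}{d,\,e}=\frac{(d-a)_m(e-a)_m}{(d)_m(e)_m}\,
\hyp{-m,\ a,\ a+b-m-d-e+1}{a-m-d+1,\ a-m-e+1},
\]
with $m=n-j$ and $a=j+\frac12$. For $j\ge0$ the result is
\[
e_{n,j}=\frac{(n+\kappa)_j}{4^j\,j!}\left\{\frac{(\kappa_0)_m(a)_m}{m!\,(2a)_m}\,
\hyp{-m,\ a,\ \kappa_1}{1-m-\kappa_0,\ 1-m-a}\right\},
\]
and the expression in braces is Dunkl's $E_m(\kappa_0,\kappa_1;a,a)$.

\section{The intertwining operator}

We first recall why it suffices to work over $\mathbb{F}$, using the familiar
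formula for $V^{-1}$ (see \cite{DX}). Let
\[
Wf:=\sum_{a,b\ge0}\frac{z^a\zb^b}{a!\,b!}\,\bigl(T^a\Tb^bf\bigr)(0).
\]
This map preserves degrees and fixes $1$. Since $T$ and $\Tb$ commute,
$WT=\partial_zW$ and $W\Tb=\partial_{\zb}W$. By Taylor's formula any intertwining
operator satisfies $WV=I$. So, for generic or numerical parameters, $V$ exists
exactly when $W$ is invertible in each degree, and then $V=W^{-1}$. The matrix
entries of $W$ are polynomials in $\kappa_0,\kappa_1$, and $W=I$ at
$\kappa_0=\kappa_1=0$. Hence $V$ exists over $\mathbb{F}$. Specializing $WV=I$
shows that, at any point where its entries have no pole, it becomes the unique
intertwining operator for that point. In particular, the three theorems of this
section hold for all complex $\kappa_0,\kappa_1$ satisfying \eqref{reg}.

\begin{theorem}\label{TK}
For $n\ge0$,
\begin{equation}\label{Kser}
K_n=\sum_{j=0}^{\lfloor n/2\rfloor}\frac{\rho^jP_{n-2j}}{j!\,(\gamma+1)_{n-j}}.
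\end{equation}
\end{theorem}

\begin{proof}
We have $S(z^a\zb^b)=\bigl(\sum_m\kappa_m\omega^{m(a-b)}\bigr)z^b\zb^a$. The sum
equals $s\delta_l$ if $a-b=ls$, and vanishes if $s\nmid a-b$. Each $f_l$ is
homogeneous of degree $l$, so by \eqref{BP} the monomials $z^a\zb^b$ occurring in
$\rho^jP_N$ have $a-b\equiv\pm N \pmod{2s}$. Therefore
\begin{equation}\label{S}
S(\rho^jP_N)=(N+\gamma)\eps_N\,\sigma(\rho^jP_N).
\end{equation}

Call the right side of \eqref{Kser} $L_n$, and let $n\ge1$. Expand
$(zy+\zb\,\yb)L_{n-1}$ by \eqref{rec}. The terms containing $\rho^jP_N$, where
$N=n-2j$, come from the summands $j$ and $j-1$ of $L_{n-1}$, and they add up to
\[
\frac{(\gamma+n-j)(1-\eps_N\sigma)+j(1+\eps_N\sigma)}{j!\,(\gamma+1)_{n-j}}\,\rho^jP_N
=\frac{n+\gamma-(N+\gamma)\eps_N\sigma}{j!\,(\gamma+1)_{n-j}}\,\rho^jP_N.
\]
One of the two summands is absent when $j=0$ or $N=0$, but the expression is still
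correct, because of the factor $j$ and because $(1-\eps_0\sigma)P_0=0$. By
\eqref{S} we conclude that $(zy+\zb\,\yb)L_{n-1}=(n+\gamma-S)L_n$. Since $L_0=1$,
the sequence $L_n$ solves \eqref{euler}. On polynomials of degree $n\ge1$ the
operator $n+\gamma-S$ is invertible over $\mathbb{F}$, as it reduces to $nI$ at
$\kappa_0=\kappa_1=0$. Hence $L_n=K_n$ by induction.
\end{proof}

It remains to read off coefficients. For $0\le j\le\min(a,b)$ put
\[
R_j:=\frac{a!\,b!\,(z\zb)^j}{j!\,(s\kappa_0+s\kappa_1+1)_{a+b-j}}.
\]
By \eqref{Kdef} and \eqref{Kser},
\begin{equation}\label{master}
V(z^a\zb^b)=\sum_{j=0}^{\min(a,b)}R_j\cdot
\bigl(\text{coefficient of }y^{a-j}\yb^{\,b-j}\text{ in }P_{a+b-2j}\bigr).
\end{equation}
Since $P_N^*=P_N$ we have $V(z^b\zb^a)=\sigma V(z^a\zb^b)$, so we may assume
$a\ge b$. There are two cases, according as $s$ divides $a-b$ or not.

\begin{theorem}[Dunkl]\label{T1}
Let $a=us+r+t$ and $b=vs+r$, where $u\ge v\ge0$, $0\le r<s$ and $1\le t<s$. Then
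\begin{align*}
V(z^a\zb^b)={}&\sum_{k=0}^vR_{ks+r}\,\lambda_{u+v-2k}\,
c(f_{u+v-2k};u-k,v-k)\,z^tf_{u+v-2k}(z^s)\\
&+\sum_{k=1-\lfloor(r+t)/s\rfloor}^vR_{(k-1)s+r+t}\,\lambda_{u+v+1-2k}\\
&\qquad\qquad\times c(f_{u+v+1-2k};v-k,u-k+1)\,\zb^{\,s-t}f_{u+v+1-2k}(\zb^s).
\end{align*}
\end{theorem}

\begin{proof}
Let $N=a+b-2j$ in \eqref{master}. If $s\mid N$ then, by Corollary~\ref{forms},
$P_N$ is a polynomial in $y^s,\yb^s$; it contributes nothing because
$s\nmid a-b$. Otherwise $P_N=B_N+B_N^*$.

In $B_N$ the exponent of $\yb$ is a multiple of $s$, say $b-j=(v-k)s$. Then
$j=ks+r$, $a-j=(u-k)s+t$ and $N=(u+v-2k)s+t$, which gives the first sum. In
$B_N^*$ the exponent of $y$ is a multiple of $s$, say $a-j=(u-k+1)s$. Then
$j=(k-1)s+r+t$, $b-j=(v-k)s+(s-t)$ and $N=(u+v+1-2k)s+(s-t)$, which gives the
second. In both sums the range of $k$ expresses $0\le j\le b$.
\end{proof}

\begin{theorem}[Dunkl]\label{T2}
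Let $a=us+r$ and $b=vs+r$, where $u\ge v\ge0$ and $0\le r<s$. If $a>b$ then
\begin{align*}
V(z^a\zb^b)=\sum_{k=0}^vR_{ks+r}\,\nu_{u+v-2k}^{-1}
\bigl\{&c(f_{u+v-2k-1};u-k-1,v-k)\,f_{u+v-2k}(z^s)\\
{}+{}&c(f_{u+v-2k-1};v-k-1,u-k)\,f_{u+v-2k}(\zb^s)\bigr\}.
\end{align*}
If $i=0$ and $a\ge b$, or if $i=1$ and $a>b$, then
\[
V\left(\frac{z^a\zb^b+(-1)^iz^b\zb^a}{2}\right)
=\sum_{k=0}^vR_{ks+r}\,\lambda^i_{u+v-2k}\,c(f^i_{u+v-2k};u-k,v-k)\,f^i_{u+v-2k}(z^s).
\]
\end{theorem}

\begin{proof}
If $s\nmid N$, the exponents of $y$ and $\yb$ in any monomial of $P_N=B_N+B_N^*$
are incongruent modulo $s$, so $P_N$ does not contribute to \eqref{master}. The
other $P_N$ are polynomials in $y^s,\yb^s$. So only the indices $j=ks+r$,
$0\le k\le v$, occur, and we need the coefficient of
$y^{(u-k)s}\yb^{\,(v-k)s}$ in $P_{(u+v-2k)s}$. Taking it from \eqref{bi} gives the
first formula. Taking it from \eqref{or} gives the second, since interchanging
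$a$ and $b$ leaves $R_j$ unchanged and $c(f_n^i;q,p)=(-1)^ic(f_n^i;p,q)$.
\end{proof}

That these series are harmonic expansions is now a consequence. For $N=ns+t$ with
$0\le t<s$, the coefficients of $y^N$ and $\yb^N$ in \eqref{Kser} show that $Vz^N$
and $V\zb^N$ are multiples of $z^tf_n(z^s)$ and $\zb^tf_n(\zb^s)$. The multiples
are nonzero in $\mathbb{F}$ because $V$ is injective. So the first of these
polynomials is annihilated by $\Tb$, the second by $T$, and both by the Laplacian
$4T\Tb$.

\section{Singular values}

Assume from now on that $\frac12-\kappa_0,\frac12-\kappa_1\notin\mathbb{N}$, so
that all $B_N$ and $P_N$ are finite. Individual terms of \eqref{Kser} can still
have poles at $-\gamma\in\mathbb{N}$. Dunkl \cite[Section~5]{D07} showed that
those at $-\kappa\in\mathbb{N}$ cancel, because of a symmetry of the $P_N$ which
he checked case by case. We obtain this symmetry from \eqref{step}, and then pair
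the terms as he does. Let $m\in\mathbb{N}$ and $M=sm$.

\begin{theorem}[Dunkl]\label{T3}
If $\kappa=-m$ then $P_{M+i}=-\rho^iP_{M-i}$ for all $i\ge0$. In particular
$P_N=0$ for $N>2M$.
\end{theorem}

\begin{proof}
Since $A_m=0$, \eqref{bi} gives $P_M=0$. This settles $i=0$. Written as
$P_M^*=0$, it is also the case $i=0$ of
\begin{equation}\label{refl}
B_{M+i}=-\rho^i\,\zb\,\yb\,B^*_{M-1-i},\qquad i\ge0.
\end{equation}
Now $\lambda_n=0$ exactly when $n\ge2m$, so both sides of \eqref{refl} vanish for
$i\ge M$. For $0<i<M$ we use induction. The number $\eps=\eps_{M-i}$ is finite
and $\eps_{M+i}=-\eps$. Moreover $\eps^2\ne1$: either $s\nmid i$ and $\eps=0$, or
$M-i=ns$ with $\lambda_n\neq0$ and Lemma~\ref{szego} applies. As
$U(\eps)U(-\eps)=1$, two applications of \eqref{step} give
\[
B_{M+i}=U(\eps)\,(zyB_{M+i-1})=-\rho^i\,U(\eps)B^*_{M-i}=-\rho^i\,(zyB_{M-1-i})^*,
\]
which proves \eqref{refl}. For $i\ge1$ it follows that
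\[
P_{M+i}=B^*_{M+i}+zyB_{M+i-1}=-\rho^i\bigl(zyB_{M-1-i}+B^*_{M-i}\bigr)
=-\rho^iP_{M-i}.\qedhere
\]
\end{proof}

\begin{theorem}[Dunkl]\label{T4}
The singularity of the series \eqref{Kser} at $\kappa=-m$ is removable.
\end{theorem}

\begin{proof}
Take $\kappa_0$ and $\gamma$ as coordinates. The factor $1/(\gamma+1)_{n-j}$ has
a pole at $\gamma=-M$ only if $j':=n-M-j\ge0$. The pole is then simple, with
residue $(-1)^{M-1}/\bigl((M-1)!\,j'!\bigr)$. Since $P_N=0$ for $N<0$, the residue
of the whole series is
\[
\frac{(-1)^{M-1}}{(M-1)!}\sum_{\substack{j,j'\ge0\\ j+j'=n-M}}
\frac{\rho^jP_{M+j'-j}}{j!\,j'!}.
\]
By Theorem~\ref{T3} the summand changes sign when $j$ and $j'$ are interchanged.
So the residue vanishes identically in $\kappa_0$.
\end{proof}

Thus Theorems~\ref{T1} and~\ref{T2} also give $V$ at $\kappa=-m$, by passage to
the limit. The condition $j+j'=a+b-M$ matches term $k$ of the first sum in
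Theorem~\ref{T1} with term $u+v+1-m-k$ of the second, and term $k$ in
Theorem~\ref{T2} with term $u+v-m-k$. The only parameters left out are those for
which $\frac12-\kappa_0\in\mathbb{N}$, $\frac12-\kappa_1\in\mathbb{N}$ or
$-\gamma\in\mathbb{N}\setminus s\mathbb{N}$. By Dunkl, de~Jeu and Opdam
\cite{DJO}, no intertwining operator exists for these.

\end{document}
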